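\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimality and uniqueness of the tangent map method for variational equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tangent map (TM) method advances deviation vectors with the derivative of the map that advances the orbit. Its superiority over other schemes has so far rested on numerical comparisons. For Hamiltonians $|p|^2/2+V(q)$ we prove that it is optimal and essentially unique among all symplectic one-step schemes that can be expanded in elementary differentials. Let $\tau$ be the step size, and let $r$ be the order to which a scheme agrees with the TM method after the best change of frame. The Lyapunov Characteristic Exponents (LCEs) computed on KAM tori are $O(\tau^{r/2})$, with an explicit leading coefficient. Whenever $r$ is finite, we construct an analytic potential and a family of KAM tori of positive measure on which this order is attained, so that regular motion appears chaotic. For splitting integrators, this happens to every scheme that uses fewer Hessian--vector products than the TM method.
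\end{abstract}

\maketitle

\section{Introduction}

Chaos indicators such as the LCEs and the Generalized Alignment Indices (GALIs) \cite{SBA07} are computed from solutions of the variational equations. An error in these solutions can make a regular orbit look chaotic, even when the orbit itself is computed accurately.

Skokos and Gerlach \cite{SG10} compared four symplectic schemes for the variational equations. Three of them, called TDHcc, TDHes and TDHeps, integrate the time dependent tangent dynamics Hamiltonian (TDH) along a precomputed orbit, and produced positive LCEs for regular orbits. The fourth, the TM method, did not, and was also the fastest. The same idea appears in \cite{MI99} for planetary motion and, independently, in \cite{LHC11}. Later work tested the method on lattices and searched for the best underlying integrator \cite{GES12,SS18,DMMS19}.

These studies compare finitely many schemes on particular systems. They leave open whether some other scheme, perhaps a cheaper one, could be just as reliable. In this paper we settle the question for a class that contains splitting, Magnus and symplectic Runge--Kutta schemes of every order, with Hessians evaluated at arbitrary stage points. We show that \emph{every scheme of this class either agrees with the TM method to all orders, up to a change of frame, or creates false chaos on a positive measure family of tori}. We find the exact order of the false LCEs, and we show that the number of Hessian--vector products of the TM method cannot be reduced.

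Several ingredients are known. Invariant tori of symplectic integrators were constructed by Shang \cite{Shang99}; see also \cite{HLW}. The triangular form of the tangent dynamics on a torus is standard in KAM theory \cite{LGJV05}. The square root response of a parabolic quasiperiodic system to a perturbation goes back to Moser and P\"oschel \cite{MP84}, and our Theorem~\ref{th:law} adapts their averaging argument. Comparing schemes up to conjugacy is Butcher's idea of effective order (see \cite{BCM24}). The main new step is the converse: every error term that is not a total time derivative destabilizes some torus. To our knowledge, neither this statement nor the resulting bound on the cost has appeared before.

Sections \ref{sec:var} and \ref{sec:tori} collect the facts we need about variational equations and invariant tori. Section \ref{sec:schemes} defines the class of schemes, and Sect.~\ref{sec:LCE} computes their LCEs. The optimality theorems are proved in Sect.~\ref{sec:opt} and applied to the TDH methods in Sect.~\ref{sec:appl}. Section \ref{sec:sum} discusses the results, and the appendix contains the construction of the potentials.

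\section{The variational equations}
\label{sec:var}

We consider Hamiltonians with $N$ degrees of freedom,
\begin{equation}
H(q,p)=\tfrac12|p|^2+V(q),
\end{equation}
where $V$ is real analytic and some coordinates may be angles. Along an orbit $x=(q,p)$, a deviation vector $w=(\delta q,\delta p)$ obeys
\begin{equation}
\dot w=A(x)w,\qquad A=\begin{bmatrix}0&I\\-V''(q)&0\end{bmatrix}.
\label{eq:var}
\end{equation}
To a symmetric bilinear form $F(x)[w,w']$ we associate the Hamiltonian matrix $F^\sharp=JF$, where $J=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$.

The local errors of integrators for (\ref{eq:var}) are indexed by trees, as usual \cite[Chap.~III]{HLW}. Take a finite tree and attach free legs to its vertices. Two of the legs, the \emph{slots}, are marked $\delta q$ or $\delta p$, and all others are marked $p$. A vertex that meets $d$ edges and legs stands for the tensor $V^{(d)}(q)$. We contract along the edges, insert $p$ in the $p$-legs, insert the indicated components of $w$ and $w'$ in the slots, and symmetrize. The result is a \emph{tree form}. Examples are
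\[
V''(\delta p,\delta p'),\quad V''\delta q\cdot V''\delta q',\quad V'''(\nabla V,\delta q,\delta q').
\]
Scalar products such as $\delta p\cdot\delta p'$ count as tree forms without vertices. The \emph{weight} of a tree form is
\[
2\,\#\{\text{vertices}\}+\#\{\text{legs marked $p$ or $\delta p$}\}-2 .
\]
Let $\F_j$ be the finite dimensional space of linear combinations of tree forms of weight $j$, with coefficients independent of $V$ and $N$. Then $A\in\F_0^\sharp$ and $[\F_j^\sharp,\F_l^\sharp]\subset\F_{j+l+1}^\sharp$.

Differentiating $F[w,w']$ along solutions of the equations of motion and of (\ref{eq:var}) defines a map $\D:\F_j\to\F_{j+1}$, with
\begin{equation}
(\D F)^\sharp=\tfrac{d}{dt}F^\sharp-[A,F^\sharp].
\label{eq:D}
\end{equation}
We call the forms in its range \emph{exact}. The space $\F_1$ is spanned by $\D(\delta p\cdot\delta p')$ and $\D(V''(\delta q,\delta q'))$, so every form of weight one is exact.

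\section{Invariant tori}
\label{sec:tori}

Let $K(\varphi)$, $\varphi\in\mathbb T^N$, be an analytic Lagrangian invariant torus on which $\dot\varphi=\omega$, with $\omega$ Diophantine. The matrix
\begin{equation}
P=\left[\,DK,\ -J\,DK\,(DK^{\rm T}DK)^{-1}\right]
\label{eq:frame}
\end{equation}
is symplectic, and its first $N$ columns solve (\ref{eq:var}). In the coordinates $w=P(\xi,\eta)$, Eq.~(\ref{eq:var}) therefore reads
\[
\dot\xi=T(\varphi)\eta,\qquad\dot\eta=0,
\]
with $T$ symmetric \cite{LGJV05}. The average $\bar T$ over $\varphi$ is the \emph{twist}. A different symplectic completion of $DK$ changes $T$ by a derivative, so $\bar T$ does not depend on this choice. In an integrable system with actions $I$, it equals $\partial\omega/\partial I$. We call $K$ a \emph{KAM torus} if $\det\bar T\ne0$.

A step size $\tau$ is \emph{nonresonant} if
\begin{equation}
|e^{i\tau k\cdot\omega}-1|\ge\gamma\tau|k|^{-\alpha}\quad\text{for all }k\in\mathbb Z^N\setminus\{0\}.
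\label{eq:nonres}
\end{equation}
For suitable fixed $\gamma,\alpha>0$, these step sizes have Lebesgue density one at $\tau=0$. We use the following known result \cite[Sect.~X.6, Theorems 6.1, 6.2 and Lemma 6.3]{HLW}.

\emph{Let $K$ be a KAM torus and $\Phi_\tau$ a consistent, analytic, exact symplectic integrator. For small nonresonant $\tau$ there is an analytic Lagrangian torus $K_\tau$ with $\Phi_\tau(K_\tau(\varphi))=K_\tau(\varphi+\tau\omega)$, and $K_\tau\to K$ uniformly on a fixed complex strip.}

From now on, limits $\tau\to0$ on a torus are taken through nonresonant step sizes.

\section{Schemes for the variational equations}
\label{sec:schemes}

\subsection{Tangent schemes}

The orbit is advanced by $x_{n+1}=\Phi_\tau(x_n)$, with $\Phi_\tau$ as above. We assume that its modified Hamiltonian is a series $H+\tau H_1+\tau^2H_2+\cdots$, where $H_j$ is a combination of trees of weight $j$ without slots, with coefficients independent of $V$ and $N$. This covers drift--kick splitting methods, with or without the correctors of \cite{LR01}, as well as symplectic Runge--Kutta--Nystr\"om methods and the exact flow.

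Deviation vectors are advanced by $w_{n+1}=M_\tau(x_n)w_n$. We call $M_\tau$ a \emph{tangent scheme} if it is a symplectic matrix, analytic in $(\tau,x)$, whose Taylor series in $\tau$ is
\begin{equation}
\exp\Big(\tau A+\sum_{j\ge1}\tau^{j+1}F_j^\sharp\Big),\qquad F_j\in\F_j .
\end{equation}
Symplecticity guarantees that the computed LCEs come in pairs of opposite signs.

Expanding a Hessian about a stage point attaches subtrees to a vertex, and raises the weight by the accompanying power of $\tau$. Products are handled by the Baker--Campbell--Hausdorff formula. Hence any consistent product of drifts, kicks and Hamiltonian matrix exponentials, built from derivatives of $V$ at stage points, is a tangent scheme. In particular this is true of the TDH methods and of the \emph{TM method} $M_\tau=D\Phi_\tau$.

\subsection{The tangent order}

A \emph{change of frame} $G_\tau(x)$ is a finite product of matrices $\exp(\tau^jF^\sharp)$ with $F\in\F_{j-1}$ and $j\ge1$. It replaces $M_\tau$ by the tangent scheme
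\[
M^G_\tau(x)=G_\tau(\Phi_\tau(x))^{-1}M_\tau(x)\,G_\tau(x).
\]
This does not alter the LCEs of an orbit in a compact set. The \emph{tangent order} $r\le\infty$ is the supremum of those $j$ for which some change of frame gives, for all $V$,
\begin{equation}
M_\tau^G=D\Phi_\tau\left(I+\tau^{j+1}E^\sharp+O(\tau^{j+2})\right),\quad E\in\F_j .
\label{eq:defect}
\end{equation}
We call $E$ the \emph{defect}. By (\ref{eq:D}), a further factor $\exp(\tau^jF^\sharp)$ in $G_\tau$ replaces $E$ by $E-\D F$. An exact defect can thus be removed. It follows that $r\ge2$, and that \emph{if $r$ is finite, the defect at order $j=r$ is not exact}.

\section{The LCEs computed on a torus}
\label{sec:LCE}

\subsection{The TM method}

Let $P_\tau$ be the frame (\ref{eq:frame}) of $K_\tau$. Differentiating the invariance equation and using symplecticity, we get
\begin{equation}
P_\tau(\varphi+\tau\omega)^{-1}D\Phi_\tau\,P_\tau(\varphi)=\begin{bmatrix}I&\tau T_\tau(\varphi)\\0&I\end{bmatrix}.
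\label{eq:tri}
\end{equation}
Since $D\Phi_\tau=I+\tau A+O(\tau^2)$ and $K_\tau\to K$ on a strip, $T_\tau\to T$ uniformly. Summing the Fourier series of $T_\tau$ along the orbit with the help of (\ref{eq:nonres}), we find at time $t=n\tau$
\[
\xi(t)=\xi(0)+t\,\bar T_\tau\eta(0)+O(1),\qquad\eta(t)=\eta(0),
\]
where $\bar T_\tau$ is invertible. All LCEs are therefore exactly zero.

The GALI of order $k$ is $\|w_1\wedge\dots\wedge w_k\|/\prod_i\|w_i\|$. For generic initial vectors each $\|w_i\|$ grows like $t$. For $k\le N$ the wedge product grows like $t^k$. For $k>N$, column operations leave $k-N$ constant vectors in the $N$-dimensional $\xi$-space, so only $2N-k$ further factors of $t$ can occur, and they do occur because $\bar T_\tau$ is invertible. Thus the GALI stays bounded away from zero for $k\le N$ and decays like $t^{-2(k-N)}$ for $k>N$. These are the laws of \cite{SBA07}, and they hold for all times.

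\subsection{General schemes}

\begin{theorem}
\label{th:law}
Suppose that (\ref{eq:defect}) holds, and let $K$ be a KAM torus. Let $\bar E$ be the average of $DK^{\rm T}E(K)\,DK$, and let $\mu_1,\dots,\mu_N$ be the eigenvalues of $\bar T\bar E$. Then the LCEs computed on $K_\tau$ are
\begin{equation}
\pm\,\tau^{j/2}\left(\operatorname{Re}\sqrt{-\mu_i}+o(1)\right),\qquad i=1,\dots,N.
\label{eq:law}
\end{equation}
\end{theorem}

\emph{Proof.} Put $\beta=\tau^{j/2}$. In the frame $P_\tau$, the matrix $M^G_\tau$ is the product of (\ref{eq:tri}) and
\[
I+\tau\beta^2JP_\tau^{\rm T}EP_\tau+O(\tau^2\beta^2).
\]
After rescaling $\eta$ by $\beta$, one step becomes $I+\tau\beta\,(B(\varphi)+o(1))$, uniformly in $\varphi$, where
\[
B=\begin{bmatrix}0&T\\-DK^{\rm T}E\,DK&0\end{bmatrix}.
\]
By (\ref{eq:nonres}) and analyticity, the equation
\[
Y(\varphi+\tau\omega)-Y(\varphi)=\tau\,(B(\varphi)-\bar B)
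\]
has a solution bounded uniformly in $\tau$. Conjugation by $I+\beta Y$ turns the step into $I+\tau\beta\,(\bar B+o(1))$. The eigenvalues of $\bar B$ are $\pm\sqrt{-\mu_i}$.

Let $a$ be the largest real part of these eigenvalues. Write vectors as $v+v'$, with $v$ in the spectral subspace of the eigenvalues with real part $a$, and $v'$ in the complementary one. Fix $\delta>0$ much smaller than the gap between $a$ and the other real parts. Choose a scalar product that makes the two subspaces orthogonal and the nilpotent part of $\bar B$ smaller than $\delta$.

For small $\tau$, one step multiplies norms by at most $1+\tau\beta(a+2\delta)$. It also preserves the cone $\|v'\|\le\|v\|$, and in this cone it multiplies $\|v\|$ by at least $1+\tau\beta(a-2\delta)$. The maximal LCE is therefore $\chi_1=\beta(a+o(1))$. The same argument for the $k$th exterior power gives the sum of the $k$ largest LCEs. This proves (\ref{eq:law}). The bounds hold for the upper and lower limits in time on every orbit of $K_\tau$. \hfill$\square$

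\section{Optimality of the TM method}
\label{sec:opt}

\subsection{Accuracy}

Theorem \ref{th:law} alone does not show that a defect is harmful. The average $\bar E$ might vanish on all tori. Even if it does not, the eigenvalues of $\bar T\bar E$ might all be nonnegative, and then the leading term of (\ref{eq:law}) is zero. Our main result excludes both possibilities.

\begin{theorem}
\label{th:main}
Let $M_\tau$ be a tangent scheme of tangent order $r$.

(a) On every KAM torus of every analytic potential, $\chi_1=O(\tau^{j/2})$ for each finite $j\le r$.

(b) If $r<\infty$, there is an analytic potential with $N\le r/2+4$, and a family of its KAM tori of positive Lebesgue measure, on each of which $\tau^{-r/2}\chi_1$ has a positive limit.

Hence the computed LCEs are smaller than every power of $\tau$ on all KAM tori if and only if the scheme agrees with the TM method to all orders, up to changes of frame.
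\end{theorem}

Part (a) follows from Theorem \ref{th:law}. For part (b) we first find an elliptic periodic orbit on which the defect has a nonzero mean. We then adjust the twist of the surrounding tori without changing this mean. The first step is the following lemma, proved in the appendix. Brackets $\langle\cdot\rangle$ denote time averages.

\begin{lemma}
\label{lem}
Let $E\in\F_j$, $j\ge2$, be non-exact. There is a family of potentials
\[
V_\varepsilon=\tfrac12\sum_{i=1}^{N-1}\nu_i^2q_i^2+W_\varepsilon(q_0,\dots,q_{N-1}),\quad N\le\tfrac j2+4,
\]
with the following properties.

(i) The coordinate $q_0=\theta$ is an angle, and $1,\nu_1,\dots,\nu_{N-1}$ are positive and rationally independent. The function $W_\varepsilon$ is real-linear in a parameter $\varepsilon\in\mathbb C^{N-1}$, trigonometric in $\theta$ and polynomial in the other coordinates. It is even under the joint sign change of a set $z$ of coordinates that contains $q_1$.

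(ii) Continue the orbit $\theta=t$, $q_1=\dots=q_{N-1}=0$ to a $2\pi$-periodic orbit of $V_\varepsilon$. Let $w_1$ be its Floquet solution with frequency near $\nu_1$. Then $\langle E[w_1,\bar w_1]\rangle$ does not vanish identically near $\varepsilon=0$.
\end{lemma}

\emph{Proof of Theorem \ref{th:main}(b).} Let $E$ be the non-exact defect of weight $r$. With $V_\varepsilon$ from the lemma, put
\begin{equation}
V=V_\varepsilon+\kappa\sum_{i\ge1}q_i^4+\lambda q_1^4 .
\end{equation}

\emph{Step 1: the periodic orbit.} For small $(\varepsilon,\kappa)$ the periodic orbit is elliptic, and by symmetry it lies in $z=0$. Its Floquet solutions are $w_i=e^{i\sigma_it}f_i(t)$, with $f_i$ periodic. Neither the orbit nor the $w_i$ depend on $\lambda$. Put
\[
\Gamma_0=\langle E[\dot x,\dot x]\rangle,\qquad\Gamma_i=\langle E[f_i,\bar f_i]\rangle .
\]
No integer combination of the $\sigma_i$ of order between $1$ and $12$ is an integer. Hence there are analytic Birkhoff coordinates near the orbit \cite{AKN}, with actions $I=(I_0,\dots,I_{N-1})$, in which
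\[
H=h(I)+O(|I|^6),
\]
where $h$ is a polynomial. Here $I_0$ is conjugate to the angle along the orbit, and we scale the $f_i$ as in these coordinates.

The term $\lambda q_1^4$ adds its average to the quadratic part of $h$. The Hessian of $h$ at $I=0$ is therefore
\begin{equation}
T(\lambda)=T(0)+\lambda T',\qquad T'_{0i}=0\ \ (i\ge0),\quad T'_{11}>0.
\label{eq:T}
\end{equation}
The last inequality holds because $T'_{11}$ is a positive multiple of the mean fourth power of the modulus of the $q_1$-component of $f_1$.

For $\varepsilon=0$ and $\kappa\ne0$ the system is a free rotor together with uncoupled anharmonic oscillators. In that case $T(0)$ is invertible and $T_{00}=1$. So $\Gamma_1$ and $\det T(0)$ are real analytic functions of $(\varepsilon,\kappa)$, neither of which vanishes identically. We fix small values with
\[
\Gamma_1\ne0,\qquad\det T(0)\ne0,\qquad T_{00}>0 .
\]
Then $T(\lambda)$ is invertible for all large $|\lambda|$.

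\emph{Step 2: the surrounding tori.} Fix such a $\lambda$. Put $I=\rho\hat I$, with $\hat I$ in a ball on which $\hat I_i>0$ for $i\ge1$, and divide $H$ by $\rho^2$. The integrable part has Hessian $T(\lambda)+O(\rho)$ and the perturbation is $O(\rho^4)$.

We apply the KAM theorem in the form of \cite[Theorems A, B]{Poschel}. For a nondegenerate analytic Hamiltonian and a small perturbation of size $\epsilon$, it gives analytic Diophantine Lagrangian tori of positive measure, displaced by $O(\sqrt\epsilon)$ on a complex strip. The constants do not depend on the linear part of the integrable Hamiltonian. Here the displacement is $O(\rho^2)$ and the rescaled frequencies are $O(1/\rho)$. These tori thus have twist $\bar T=T(\lambda)+O(\rho)$.

\emph{Step 3: the averaged defect.} In the original variables the tori are
\[
K=x(\varphi_0)+\sum_{i\ge1}\sqrt{2\rho\hat I_i}\,\operatorname{Re}\big(e^{i\varphi_i}f_i(\varphi_0)\big)+O(\rho).
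\]
We expand in $\sqrt\rho$ and average. Terms of first degree in the amplitudes have mean zero, and we obtain
\begin{equation}
\begin{gathered}
\bar E=\operatorname{diag}(\Gamma_0,0,\dots,0)+\rho E^1(\hat I)+o(\rho),\\
E^1_{il}=\delta_{il}\,\hat I_i\,\Gamma_i\qquad(i,l\ge1),
\end{gathered}
\label{eq:Ebar}
\end{equation}
with $E^1$ linear in $\hat I$.

We claim that the $\Gamma_i$ and $E^1$ do not depend on $\lambda$. The term $\lambda q_1^4$ changes $K$ only at order $\rho^{3/2}$. It also enters $E$ directly, through the vertices of the trees. Write a tree form in coordinates, assigning a monomial of $V$ to each vertex, and suppose that some vertex carries $\lambda q_1^4$. Let $k$ be the number of vertices joined to it by paths of edges with $z$-indices, the vertex itself included. By (i), each of their monomials has degree at least $2$ in $z$, and one has degree $4$. Their $k-1$ edges use up $2(k-1)$ of these factors, so at least $4$ remain. Each remaining factor is a $z$-component of $q$, of $p$ or of a tangent vector of $K$, and is $O(\sqrt\rho)$. The term is thus $O(\rho^2)$, and the claim follows.

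\emph{Step 4: the choice of $\lambda$.} Since $T'_{11}\Gamma_1\ne0$, we can choose the center of the ball with $\hat I_1=1$ and the other $\hat I_i$ so small that
\[
b=\sum_{i\ge1}T'_{ii}\,\hat I_i\,\Gamma_i\ne0 .
\]
If $\Gamma_0=0$, Eqs.~(\ref{eq:T}) and (\ref{eq:Ebar}) give
\[
\sum_i\mu_i=\tr(\bar T\bar E)=\rho\,(\text{const}+\lambda b)+o(\rho).
\]
If $\Gamma_0\ne0$, the Cauchy--Binet formula gives
\begin{align*}
\sum_{i<l}\mu_i\mu_l&=\rho\,\Gamma_0\sum_{i\ge1}(T_{00}T_{ii}-T_{0i}^2)\hat I_i\Gamma_i+o(\rho)\\
&=\rho\,(\text{const}+\lambda\Gamma_0T_{00}b)+o(\rho).
\end{align*}
In both cases the constant is independent of $\lambda$. We choose $\lambda$, large and of the appropriate sign, so that the relevant bracket is negative. We then shrink the ball so that the bracket is negative throughout it, and finally take $\rho$ small.

On each torus of Step 2, some $\mu_i$ now lies outside $[0,\infty)$. Then $\operatorname{Re}\sqrt{-\mu_i}>0$, and Theorem \ref{th:law} completes the proof. \hfill$\square$

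The proof applies to any non-exact defect in (\ref{eq:defect}). Comparing with part (a), we see that such a defect can occur only at $j=r$. So $r$ is found by removing exact terms order by order until this is no longer possible.

\subsection{Cost}

Let $\Phi_\tau$ be a splitting method. After merging adjacent factors cyclically, it consists of $\ell$ drifts $q\mapsto q+c_i\tau p$, alternating with $\ell$ kicks
\[
p\mapsto p-\tau\nabla\big(d_iV+g_i\tau^2|\nabla V|^2\big),
\]
where $c_i\ne0$ and $(d_i,g_i)\ne(0,0)$.

Consider tangent schemes built from linear combinations of $N$-vectors, with coefficients depending only on $\tau$, and from the following two operations. A \emph{Hessian--vector product} multiplies a vector by a Hessian of $V$ at any point, or by a linear combination of such Hessians. Contractions with higher derivatives of $V$ are also allowed, and we count them as free. The scheme has \emph{cost} $s'$ if $n$ steps need $s'n+O(1)$ Hessian--vector products for each deviation vector. The TM method has cost
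\[
s=\ell+\#\{i:g_i\ne0\}.
\]

\begin{theorem}
\label{th:cost}
A tangent scheme of cost less than $s$ has $r\le2s-2$. On the tori of Theorem \ref{th:main}(b) it therefore gives $\chi_1\ge{\rm const}\cdot\tau^{s-1}>0$. If instead $\Phi_\tau$ is the exact flow, a tangent scheme of cost $s'$ has $r\le2s'$.
\end{theorem}

\emph{Proof.} Take $N=1$ and $V$ quadratic, and put $\Lambda=\tau^2V''$. The only nonzero tree forms are chains of second derivatives, so $M_\tau$ and $G_\tau$ are independent of $x$. Since $\tr E^\sharp=0$, Eq.~(\ref{eq:defect}) implies
\begin{equation}
\tr M_\tau=\tr D\Phi_\tau+O(\tau^{j+2}).
\label{eq:trace}
\end{equation}
For a scheme of cost $s'$, $\tr M_\tau^n$ is a polynomial in $V''$ of degree at most $s'n+O(1)$. As $\det M_\tau=1$, it is also a polynomial of degree $n$ in $\tr M_\tau$. Hence $\tr M_\tau$ has degree at most $s'$ in $\Lambda$.

On the other hand, $\tr D\Phi_\tau$ has degree exactly $s$. Indeed, its only term that involves all the kicks is
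\[
\prod_{i=1}^{\ell}\big[-c_i(d_i\Lambda+2g_i\Lambda^2)\big],
\]
and the other terms have lower degree. If $s'<s$, the two traces differ at order $\tau^{2s}$, so (\ref{eq:trace}) forces $j\le2s-2$. For the exact flow the trace is $2\cos\sqrt\Lambda$, whose coefficient of $\Lambda^{s'+1}$ is nonzero. This gives $j\le2s'$. \hfill$\square$

\section{Applications}
\label{sec:appl}

We now determine the tangent orders of the TDH methods. As in \cite{SG10}, the orbit is computed by the fourth order integrator $S^c_{B2}$ of \cite{LR01}. In the notation above it has $c_1=c_2=1/2$, $(d_1,g_1)=(1/3,-1/72)$ and $(d_2,g_2)=(2/3,0)$, so that $s=3$.

\subsection{The TDHcc and TDHes methods}

Both methods freeze $A$ during a step, so $M_\tau=e^{\tau A}+O(\tau^5)$. We change frame by a truncated series of the exact propagator of (\ref{eq:var}) over the time $-\tau/2$. Then $e^{\tau A}$ is to be compared with the exact propagator over $[-\tau/2,\tau/2]$, whose Magnus expansion is
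\[
\exp\Big(\tau A+\tau^3\big(\tfrac1{24}\ddot A-\tfrac1{12}[A,\dot A]\big)+O(\tau^5)\Big).
\]
By (\ref{eq:D}), $\ddot A-[A,\dot A]$ is exact, so the defect is equivalent to $E^\sharp=\ddot A/24$. Two more integrations by parts give the equivalent form
\begin{equation}
E=\tfrac1{12}\big(V''(\delta p,\delta p')-V''\delta q\cdot V''\delta q'\big).
\label{eq:Ecc}
\end{equation}

As an example, take a rotating orbit of the pendulum $V=-\cos q$. Its frequency $\omega$ has a positive derivative $\omega'$ with respect to the energy. We have $DK=(p,-V')/\omega$ and $\bar T=\omega\omega'$. Since $\frac{d}{dt}(V''V'p)$ has mean zero,
\[
\bar E=\frac{\langle V'''V'p^2\rangle}{12\omega^2}=-\frac{\langle p^2\sin^2q\rangle}{12\omega^2}.
\]
Theorem \ref{th:law} yields
\begin{equation}
\lim_{\tau\to0}\frac{\chi_1}{\tau}=\sqrt{\frac{\omega'\langle p^2\sin^2q\rangle}{12\,\omega}}>0 ,
\end{equation}
which tends to $1/\sqrt{24}$ at high energy. Thus $r=2$, and both methods make every rotating pendulum orbit appear chaotic.

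Because the two methods share the defect (\ref{eq:Ecc}), their LCEs agree to leading order on every KAM torus. This is consistent with Table I of \cite{SG10}, which lists the finite time exponent $9.4\times10^{-4}$ for both on a regular H\'enon--Heiles orbit.

\subsection{The TDHeps method}

Here $\Phi_\tau$ consists of two $S^c_{B2}$ steps of length $\tau/2$, while the deviation vectors make one step of length $\tau$. Both have order four, so $r\ge4$. For quadratic $V$ we find
\begin{align*}
\tr M_\tau&=2-\Lambda+\tfrac1{12}\Lambda^2-\tfrac1{216}\Lambda^3,\\
\tr D\Phi_\tau&=2-\Lambda+\tfrac1{12}\Lambda^2-\tfrac5{1728}\Lambda^3+O(\Lambda^4).
\end{align*}
By (\ref{eq:trace}), $r=4$. The false LCEs of this fourth order method are therefore of order $\tau^2$ in the worst case.

Table I of \cite{SG10} lists the values $2.3\times10^{-5}$, $8.9\times10^{-5}$ and $3.5\times10^{-4}$ for $\tau=0.05$, $0.1$ and $0.2$. Divided by $\tau^2$ they are $0.0092$, $0.0089$ and $0.0088$, in line with (\ref{eq:law}).

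\section{Summary and discussion}
\label{sec:sum}

For any symplectic tangent scheme, one number, the tangent order $r$, determines the worst false LCE on KAM tori. That LCE is of order $\tau^{r/2}$, and it is absent to all orders only for schemes equivalent to the TM method. For splitting integrators, equivalence requires at least as many Hessian--vector products as the TM method uses. The optimality observed in \cite{SG10} among four symplectic schemes thus holds in the whole class.

A practical consequence is that a more accurate orbit is no remedy. Even along the exact orbit, every scheme of cost $s'$ has false LCEs of order at least $\tau^{s'}$ on some tori. The TM method has none on its numerical KAM tori, whatever the order of the integrator.

Our results assume exact arithmetic and a constant nonresonant step. They do not cover non-symplectic or multistep schemes, and they do not estimate the error on chaotic orbits. The condition $r=\infty$ concerns Taylor series, so it does not exclude LCEs smaller than every power of $\tau$. For the TM method itself they vanish exactly.

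\appendix

\section{Proof of Lemma \ref{lem}}

We give each edge of a tree its own coordinate, as in the classical proof that elementary differentials are independent \cite[Chap.~III]{HLW}. Two extra vertices create poles in the frequencies, and these poles isolate the lowest part of the defect.

\subsection{The defect as a polynomial}

Exact forms do not contribute to $\langle E[w_1,\bar w_1]\rangle$, since $F[w_1,\bar w_1]$ is periodic for every $F$. We regard $E$ as a formal combination of trees and subtract an exact form so that the least number $m$ of vertices occurring in $E$ is as large as possible. Then $1\le m\le j/2+1$. Let $E_m$ be the part with $m$ vertices.

Write $\D=\D_0+\D_1$, where $\D_0$ comes from $\dot q=p$ and $\delta\dot q=\delta p$. It preserves the number of vertices, while $\D_1$ adds one. By the choice of $m$, $E_m$ is not in the range of $\D_0$.

If $m=1$, we may also assume that both slots of $E_1$ are marked $\delta p$. Indeed, with $V_k=V^{(k+2)}(p,\dots,p,\cdot,\cdot)$, and writing quadratic forms,
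\begin{align*}
\D_0V_{j-1}(\delta q,\delta q)&=V_j(\delta q,\delta q)+2V_{j-1}(\delta q,\delta p),\\
\D_0V_{j-2}(\delta q,\delta p)&=V_{j-1}(\delta q,\delta p)+V_{j-2}(\delta p,\delta p).
\end{align*}

Let $R$ be a tree on the vertices $1,\dots,m$, with two unmarked slots labeled $0$ and $m+1$. We encode a tree form of this shape by a monomial in $y_0,\dots,y_{m+1}$. It has one factor $y_v$ for each $p$-leg at the vertex $v$, and a factor $y_0$ or $y_{m+1}$ if the corresponding slot is marked $\delta p$.

Define the polynomial $P_R$ by summing these monomials, with their coefficients, over all terms of $E_m$ and all isomorphisms of their shapes onto $R$. The isomorphisms may exchange the slots. The part of $E_m$ with shape $R$ is the form encoded by $P_R$, divided by the number of automorphisms of $R$.

On monomials, $\D_0$ is multiplication by
\[
\Sigma=y_0+y_1+\dots+y_{m+1},
\]
followed by deletion of the multiples of $y_0^2$ and $y_{m+1}^2$. Since $E_m$ is not in its range, there is an $R$ for which
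\begin{equation}
P_R\ \text{is not in the ideal}\ (\Sigma,\ y_0^2,\ y_{m+1}^2).
\label{eq:ideal}
\end{equation}

\subsection{The potential}

Replace the slots of $R$ by edges leading to two new \emph{end vertices} $0$ and $m+1$. Call the new tree $\hat R$, and call the path between its end vertices the \emph{spine}. The coordinates are an angle $\theta$, a coordinate $\zeta=q_1$, and a coordinate $u_e$ for each edge $e$ of $\hat R$. Thus $N=m+3\le j/2+4$. Put
\begin{equation}
\begin{split}
V_\varepsilon={}&\tfrac12\nu^2\zeta^2+\tfrac12\sum_e\nu_e^2u_e^2\\
&+\sum_{v=0}^{m+1}\big(\varepsilon_ve^{in_v\theta}+\bar\varepsilon_ve^{-in_v\theta}\big)U_v .
\end{split}
\end{equation}
Here $U_v$ is the product of the $u_e$ over the edges at $v$, multiplied by $\zeta$ if $v$ is an end vertex. The integers $n_v$ have sum zero, and no proper nonempty subset of them has sum zero. We write $y_v=in_v$.

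Let $z$ consist of $\zeta$ and the $u_e$ on the spine. Each $U_v$ has degree $0$ or $2$ in $z$, so $V_\varepsilon$ is even in $z$.

For frequencies that are rationally independent together with $1$, the orbit $\theta=t$ has simple nontrivial multipliers different from $\pm1$, and its period varies with the energy. It therefore has a unique analytic continuation with period $2\pi$ and $\theta(0)=0$. We normalize $w_1=e^{i\sigma t}f_1$ so that the $\zeta$-component of $f_1$ has mean $1$.

Let $C$ be the Taylor coefficient of $\varepsilon_0\varepsilon_1\cdots\varepsilon_{m+1}$ in $\langle E[w_1,\bar w_1]\rangle$. It suffices to make $C\ne0$. To compute it we may discard all multiples of $\bar\varepsilon_v$ and of $\varepsilon_v^2$.

\subsection{The orbit and the Floquet solution}

Removing an edge $e$ splits $\hat R$ into two components. We call a component $B$ a \emph{branch} if it contains at most one end vertex. Put $y_B=\sum_{v\in B}y_v$, and add $i\nu$ if $B$ contains an end vertex. Let $v$ be the endpoint of $e$ in $B$, and define recursively
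\[
g_B(t)=-\frac{\varepsilon_ve^{y_vt}}{y_B^2+\nu_e^2}\prod_{B'}g_{B'}(t).
\]
The product runs over the branches $B'\subset B$ cut off by the other edges at $v$. If $v$ is an end vertex, it is replaced by $e^{i\nu t}$. Thus $g_B$ is a constant multiple of $e^{y_Bt}\prod_{v\in B}\varepsilon_v$.

The periodic orbit is then
\[
\theta=t,\qquad z=0,\qquad u_e=g_B\quad(e\text{ off the spine}),
\]
where $B$ is the only branch cut off by $e$. The nonzero position components of $w_1$ are
\[
\delta\zeta=e^{i\sigma t},\qquad\delta u_e=g_B+g_{\hat R\setminus B}\quad(e\text{ on the spine}).
\]
These formulas are verified by substitution. The recursion accounts for the force from the vertex $v$. In the equations for $\theta$, $u_e$ and $\delta u_e$, every other force term contains some $\varepsilon_v^2$ or a factor that vanishes with $z$. The equation for $\delta\zeta$ gives
\[
\sigma^2-\nu^2=c\prod_v\varepsilon_v,
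\]
where $c$ stays bounded as the frequencies tend to zero. The solution $\bar w_1$ is given by the same formulas with $-\nu$ and $-\sigma$ in place of $\nu$ and $\sigma$.

It follows that $C$ is a rational function of $\nu$ and the $\nu_e$. Let all of them tend to zero. The shift $\sigma-\nu$ is $O(1/\nu)\prod_v\varepsilon_v$. It multiplies only the terms of $E[w_1,\bar w_1]$ that are free of $\varepsilon$, and these contain a factor $\nu^2$. Its contribution therefore tends to zero. All other factors stay bounded, so the terms that involve the quadratic part of $V_\varepsilon$ disappear too. In the limit $w_1$ and $\bar w_1$ coincide, with $\delta\zeta=1$ and $\delta\dot\zeta=0$. We denote the limit of $C$ by $C_0$.

\subsection{The poles of $C_0$}

In a term contributing to $C_0$, each vertex of a tree form of $E$ carries one of the functions $\varepsilon_ve^{y_v\theta}U_v$, and no $v$ is repeated. Call the set of these $v$ the \emph{core}. It has at least $m$ elements.

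Let $v$ be in the core and let $e$ be an edge at $v$. There are two possibilities for the factor $u_e$ of $U_v$. It may be differentiated along an edge of the tree form, and then the other endpoint of $e$ is in the core. Otherwise it is replaced by $g_B$ or $\dot g_B$, where $B$ is the side of $e$ that does not contain $v$. In that case $B$ must be disjoint from the core.

Hence the core is a subtree of $\hat R$, and all its edges are edges of the tree form. By counting, the tree form has no other edges. Each edge $e$ of $\hat R$ outside the core contributes a factor $-1/y_e^2$, where $y_e$ is the sum of the $y_v$ on one side of $e$. Since $\Sigma=0$, the choice of side is irrelevant. All remaining factors are polynomial in the $y_v$.

The two edges at the end vertices contribute $-1/y_0^2$ and $-1/y_{m+1}^2$. A core that contains one of these edges lacks the corresponding pole. A core that contains neither is of one of the following two kinds.

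First, it may be a single end vertex. Then $m=1$, and one slot is attached to the factor $\zeta$. That slot is marked $\delta p$, and $\delta\dot\zeta=0$, so the term vanishes.

Second, it may lie in $R$. Having at least $m$ vertices, it is then all of $R$. Its slots are filled by $g_{\{0\}}$ and $g_{\{m+1\}}$. Each $p$-leg at $v$ must act on $\theta$ and gives $y_v$. Each $\delta p$-slot gives $y_0$ or $y_{m+1}$. These terms add up to $P_R/(y_0^2y_{m+1}^2)$.

We conclude that, on the hyperplane $\Sigma=0$,
\begin{equation}
y_0^2\,y_{m+1}^2\,C_0=P_R+y_0^2\,Q+y_{m+1}^2\,Q',
\label{eq:poles}
\end{equation}
where $Q$ and $Q'$ are rational functions whose denominators are products of the $y_e$ over edges $e$ of $R$. Each such edge separates the vertices of $R$ into two nonempty sets. So none of these $y_e$ vanishes identically on the subspace $\Sigma=y_0=y_{m+1}=0$.

Suppose that $C_0=0$ for all admissible integers $n_v$. These are Zariski dense in the hyperplane, so the right side of (\ref{eq:poles}) vanishes identically there. Eliminate $y_1$ by $\Sigma=0$, and expand in $y_0$ and $y_{m+1}$ at generic values of the remaining variables. The coefficients of $1$, $y_0$, $y_{m+1}$ and $y_0y_{m+1}$ in $P_R$ must all vanish. This contradicts (\ref{eq:ideal}).

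Thus $C_0\ne0$ for some admissible $n_v$. For these integers $C$ is a nonzero rational function of the frequencies. We choose positive frequencies, rationally independent together with $1$, at which $C\ne0$. This proves the lemma. \hfill$\square$

\end{document}
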